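# Hebbian learning from queries with unknown design: minimax rates in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reward-modulated Hebbian learning can be modelled as a derivative-free method that sees each training sample only through a few residuals. For linear regression in this query model, optimal rates were known for isotropic design. We determine the minimax sample complexity for unknown design, in any ambient dimension and under general capacity and source conditions. Our bounds match up to an iterated logarithm in general, and up to constants in the two standard settings. In dimension $d$, the fast rate $\sigma^2d^2/k$ is out of reach until the sample size $k$ exceeds $d^3$. Below this threshold the minimax rate has a slow $k^{-1/2}$ component, and the plain Hebbian rule attains it. Neither momentum nor preconditioning can improve on it there. For polynomially decaying eigenvalues we obtain dimension-free rates with an elbow.

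**Keywords:** Derivative-free methods, effective dimension, Hebbian learning, minimax estimation, sequential design.

**MSC 2020:** Primary: 62C20, 62L20; secondary: 62J05, 90C56

## 1 Introduction

A synapse has no access to the gradient of a loss. It can fluctuate, and a global reward signal can tell it whether the fluctuation helped. Schmidt-Hieber [15] formalized this type of Hebbian learning as a zeroth-order optimization method. Schmidt-Hieber and Koolen [16] then asked how well any method with the same information can learn. In their query model, a sample $(X,Y)$ from the linear regression model is visible only through two residuals $Y-X^\top v$. For isotropic design in dimension $d$, they showed that the optimal risk after $k$ samples is $\sigma^2d^2/k$, and that Hebbian learning attains it up to logarithms.

Two questions remain. First, real inputs are correlated in an unknown way, and the upper bound in [16] deteriorates as the smallest eigenvalue of the design covariance decreases. With full data such a dependence can be avoided, even by stochastic gradient descent [2]. Can it be avoided with queries? Second, the rate $d^2/k$ is void for large models, although zeroth-order methods have been used with billions of parameters [12]. What replaces $d$?

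We answer both questions. Suppose that $q$ queries are allowed per sample, that the design covariance is unknown with norm at most one, and that the regression vector has norm at most $R$. The number of samples needed to reach excess risk $\epsilon$ is, up to constants,
$$\frac{d^2}{q}\Big(1+\frac{\sigma^2}{\epsilon}\Big)+\frac{d^3}{q^2}\log\Big(1+\frac{qR^2}{d\epsilon}\Big(1+\frac{\sigma^2}{\epsilon}\Big)\Big).\tag{1}$$
The first term is the complexity for isotropic design. The second is the price of not knowing the covariance. For two queries and $k\lesssim d^3$, it makes the minimax risk
$$\frac{R^2d^2}{k}+\frac{\sigma Rd}{\sqrt k},$$
and the Hebbian rule of [16] attains this rate. Formula (1) is a special case of a result for general spectra, in which effective dimensions replace $d$.

The main difficulty is the lower bound. An adaptive learner can search for directions of small variance, and queries in such directions can be arbitrarily informative. We show that finding them is slow. A log-determinant of the posterior Fisher information grows by a bounded amount per sample, whatever the queries are.

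Section 2 introduces the model and gives the upper bounds. Section 3 contains the lower bound, and Section 4 derives the minimax rates. Section 5 discusses related work. All proofs are in the Appendix.

**Notation:** $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm and $\preceq$ the Loewner order. We write $Q+t$ for $Q+tI$, and $P_W$ for the orthogonal projection onto $W$. Constants $c,C>0$ may change between occurrences and depend only on $\kappa_4$ in (2).

## 2 Upper bounds

### 2.1 The query model with unknown design

The latent data are i.i.d. pairs $(X_j,Y_j)\in\mathbb R^d\times\mathbb R$ with $Y_j=X_j^\top\theta^\star+\varepsilon_j$. The noise $\varepsilon_j\sim\mathcal N(0,\sigma^2)$ is independent of $X_j$, and $\sigma>0$ is known. The design distribution is unknown. With $Q=\mathbb E[XX^\top]$, we assume that for a fixed $\kappa_4\ge3$,
$$Q\preceq I\qquad\text{and}\qquad \mathbb E(u^\top X)^4\le\kappa_4(u^\top Qu)^2\quad\text{for all }u.\tag{2}$$

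In round $j$ the learner picks $q\ge2$ vectors $v_{j1},\dots,v_{jq}$, using the earlier answers and independent randomness. It then observes $Y_j-X_j^\top v_{ji}$ for $i=1,\dots,q$. The case $q=2$ is the model of [16]. Memory and computation are unrestricted. The excess risk is $\mathcal E(\theta)=(\theta-\theta^\star)^\top Q(\theta-\theta^\star)$.

As in kernel regression [4], we describe a problem by its effective dimension and its approximation error,
$$D_Q(t)=\operatorname{tr}\big(Q(Q+t)^{-1}\big),\qquad B_{Q,\theta^\star}(t)=\min_w\big\{\mathcal E(w)+t\|w\|^2\big\}=t\,\theta^{\star\top}Q(Q+t)^{-1}\theta^\star .$$
Fix positive functions $\mathsf D,\mathsf B$ on $(0,1]$ with the monotonicity properties that $D_Q$ and $B_{Q,\theta^\star}$ always have:

- $\mathsf D(t)$ and $\mathsf B(t)/t$ are non-increasing;
- $t\mathsf D(t)$ and $\mathsf B(t)$ are non-decreasing.

Let $\Theta$ be the class of models satisfying (2), $D_Q\le\mathsf D$ and $B_{Q,\theta^\star}\le\mathsf B$. Let $k^*(\epsilon)$ be the smallest $k$ for which some query strategy and estimator achieve $\mathcal E(\widehat\theta)\le\epsilon$ with probability at least $3/4$, uniformly over $\Theta$.

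Throughout we assume $\mathsf D(1)\ge C_0q$ for a large universal constant $C_0$, so the queries do not reveal most of a sample. For $\lambda\in(0,1]$ we abbreviate
$$p=\mathsf D(\lambda),\qquad s=1+\frac{\sigma^2}{\mathsf B(\lambda)},\qquad \chi(t)=\frac{q\,s\,t}{\lambda\,\mathsf D(t)},\qquad \ell=\log\log\frac{16}\lambda .$$
Here $\lambda$ is the smallest eigenvalue that has to be resolved to reach risk $\mathsf B(\lambda)$, and $p$ is the number of relevant directions.

### 2.2 The Hebbian rule

Let $U_j,U_j'$ be independent and uniform on $[-h,h]^d$, and put $L_j(\theta)=(Y_j-X_j^\top\theta)^2$. The rule studied in [16] is
$$\theta_j=\theta_{j-1}+\alpha\big(L_j(\theta_{j-1}+U_j)-L_j(\theta_{j-1}+U_j')\big)\big(e^{-U_j}-e^{U_j}\big),\tag{3}$$
with componentwise exponentials. We use $\theta_0=0$, a constant learning rate and the average $\bar\theta_k=k^{-1}\sum_{j<k}\theta_j$. Put $\mu_h=\mathbb E[U(e^U-e^{-U})]$ for $U$ uniform on $[-h,h]$.

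**Theorem 1.** *Assume (2), $h\le1$ and $h^2\operatorname{tr}Q\le\sigma^2$. Let $\lambda>0$ and $\alpha=1/(2\mu_hk\lambda)$. If $k\ge C\operatorname{tr}(Q)D_Q(\lambda)/\lambda$, then*
$$\mathbb E\,\mathcal E(\bar\theta_k)\le4B_{Q,\theta^\star}(\lambda)+C\sigma^2\,\frac{\operatorname{tr}(Q)\,D_Q(\lambda)}{k\lambda}.$$

Neither the ambient dimension nor the smallest eigenvalue appears in this bound. The factor $\operatorname{tr}Q$ arises because a random perturbation excites all directions of the input. The directions of large variance then mask those of small variance.

### 2.3 Learning the perturbations

The masking can be reduced by drawing the perturbations with covariance close to $(Q+\tau)^{-1}$. This matrix has to be learned from queries as well. Balancing the two costs leads to
$$\Psi^+(\lambda)=\min_{\lambda\le\tau\le1}\Big\{\frac{p}{q^2}\int_\tau^1\mathsf D(t)^2\,\frac{dt}t+\frac{p\,s\,\tau\mathsf D(\tau)}{q\lambda}\Big\}.$$

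**Theorem 2.** *If $\ell\le p$, then $k^*(60\,\mathsf B(\lambda))\le C\Psi^+(\lambda)$, for every ambient dimension $d$.*

The condition $\ell\le p$ only excludes doubly exponentially small $\lambda$. The choice $\tau=1$ involves no adaptation and, for $q=2$, corresponds to Theorem 1. The procedure behind Theorem 2 uses $\mathsf D$ and $\mathsf B$ for tuning, and its covariance step is not computationally efficient.

## 3 Lower bound for adaptive queries

Define
$$\Psi^-(\lambda)=\frac{p^2s}{q}+\frac p{q^2}\max_{\lambda\le\tau\le1}\mathsf D(\tau)^2\log\big(1+\chi(\tau)\big).$$

**Theorem 3.** *Let $\lambda\in(0,1]$, $d\ge p$ and $k\le c\Psi^-(\lambda)$. For every query strategy and every estimator, there is a model in $\Theta$ with Gaussian design under which*
$$\mathbb P\big(\mathcal E(\widehat\theta)\le\mathsf B(\lambda)/800\big)\le1/4 .$$

The constant does not depend on $\sigma$. The bound also holds if only the losses, that is, the squared residuals, are observed.

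In the proof, the signal lies in about $p$ directions with variance of order $\lambda$. These are contaminated by about $\mathsf D(\tau)$ hidden factors with variance of order $\tau$. If the learner ignores the contamination, each query is less informative by the factor $\tau\mathsf D(\tau)/(\lambda p)$. If it tries to cancel the contamination, every halving costs of order $p\,\mathsf D(\tau)^2/q^2$ samples. The theorem shows that no combination of the two approaches does better.

## 4 Minimax rates

**Corollary 1 (general spectra).** *If $\ell\le p\le d$, then*
$$k^*\big(60\,\mathsf B(\lambda)\big)\le C\Psi^+(\lambda)\qquad\text{and}\qquad k^*\big(\mathsf B(\lambda)/800\big)\ge c\,\Psi^+(\lambda)/\ell .$$

We do not know whether the iterated logarithm $\ell$ can be removed in general. It is absent in the following cases.

**Corollary 2 (finite dimension).** *Consider all models in dimension $d\ge C_0q$ satisfying (2) and $\|\theta^\star\|\le R$. For $R^2\exp(-2^d)\le\epsilon\le R^2/800$, the sample complexity $k^*(\epsilon)$ is of the order (1). If $q=2$ and $R^2(1+\sigma^2/\epsilon)\le d\epsilon$, the Hebbian rule (3) attains this order.*

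Take $q=2$ and $\sigma\le R$. Inverting (1) gives the risk $R^2d^2/k+\sigma Rd/\sqrt k$ for $d^2\lesssim k\lesssim d^3$. The rate $\sigma^2d^2/k$ sets in at $k\asymp d^3\log(dR^2/\sigma^2)$. For $\sigma=R=1$, the risk thus drops from $d^{-1/2}$ to about $d^{-1}$ while $k$ grows by only a logarithmic factor.

For $R=\sqrt d$ and $\sigma=1$, the optimal risk below the threshold is $d^3/k$. This is the rate found in [16] for *non-adaptive* queries under isotropic design. In this range, ignorance of the design costs as much as adaptivity gains.

**Corollary 3 (no acceleration).** *Let $d\ge C_0q$ be even, $\kappa\ge320$ and $\sigma>0$. Suppose that a strategy achieves $\|\widehat\theta-\theta^\star\|\le R/7$ with probability $3/4$ for all $\|\theta^\star\|\le R$ and all Gaussian designs with $\kappa^{-1}I\preceq Q\preceq I$. Then*
$$k\ge c\,\frac{d^3}{q^2}\log\Big(1+\frac{q\kappa}d\Big).$$

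For two queries and $\kappa\le d$ this is $d^2\kappa$, which Theorem 1 matches when $\sigma^2\le R^2/\kappa$. Momentum reduces the dependence to $\sqrt\kappa$ if either stochastic gradients [8] or exact function values [13] are available. With stochastic function values it cannot.

**Corollary 4 (polynomial decay).** *Let $\mathsf D(t)=D_0t^{-1/a}$ and $\mathsf B(t)=t^{b/a}$, where $a\ge1$, $0<b\le a$ and $D_0\ge C_0q$. Fix $a,b,D_0,q$ and $\sigma$, on which the constants may now depend. As $\epsilon\to0$, uniformly over $d\ge C\epsilon^{-1/b}$,*
$$k^*(\epsilon)\asymp\begin{cases}\epsilon^{-(b+2)/b},& b\ge1,\\[2pt] \epsilon^{-\frac{3a+2b+1}{b(a+1)}},& b\le1.\end{cases}$$

Here the eigenvalues decay like $i^{-a}$, and the signal energy beyond the $i$-th direction decays like $i^{-b}$. The classical rate with full data is $k^{-b/(b+1)}$. For $b\ge1$, the rate with queries is $k^{-b/(b+2)}$, whatever the eigenvalue decay. For $b<1$ and $a>1$ it is strictly slower than $k^{-b/(b+2)}$, and the optimal procedure whitens only part of the relevant directions.

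## 5 Related literature

The lower bounds in [16] concern $Q=I$. Forward gradient descent in the same regression model is analysed in [3], and with repeated use of each sample in [5]. Our lower bound takes the $q$ queries on a sample to be simultaneous. We have not determined the dependence on $q$ when they are chosen one after another.

For two-point feedback, Duchi et al. [6] prove $k^{-1/2}$ lower bounds using linear objectives. Corollary 2 shows that this slow rate already occurs for Gaussian least squares, and identifies the sample size at which it ends. Quadratic objectives with additive noise are studied in [17], and asymptotic Hessian-dependent rates in [19]. In regression with limited observations [7], the learner sees coordinates of $X$ instead of arbitrary linear forms.

Upper bounds for zeroth-order methods in terms of the trace of the Hessian appear in [12, 20]. Corollary 1 gives lower bounds of this type and shows when the trace can be improved upon. Adapting a zeroth-order method to the Hessian is a classical idea [18]. By Corollary 2, it cannot improve the worst-case rate before $k\asymp d^3$.

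The closest technique is due to Rajaraman and Han [14], who prove lower bounds for bandit convex optimization with additive noise. From them we take the idea of hiding the signal behind an unknown linear map, and of controlling the queries through the posterior Fisher information of that map. Their argument bounds the trace of this information. In the query model the information in one query is unbounded, so we work with a log-determinant and a matrix Hardy inequality.

The subspaces in Lemma 3 come from the online PCA algorithm of Karnin and Liberty [10]. The upper bound uses a covariance estimator from random projections in the spirit of [1], and successive halving of a ridge parameter as in [9].

## A Proofs for the upper bounds

By (2) and the Cauchy–Schwarz inequality, every linear image $\widetilde X$ of $X$ with second moment matrix $\widetilde Q$ satisfies
$$\mathbb E\|\widetilde X\|^4\le C(\operatorname{tr}\widetilde Q)^2,\qquad \mathbb E\big[(Y-X^\top\theta)^2\widetilde X\widetilde X^\top\big]\preceq C\big(\sigma^2+\mathcal E(\theta)\big)\widetilde Q .\tag{4}$$

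**Lemma 1.** *Let $F(w)=F_*+(w-w_*)^\top P(w-w_*)$ with $P\succeq0$ and $F_*\ge0$. Let*
$$w_{j+1}=w_j-\gamma\big(P(w_j-w_*)+\zeta_j\big),$$
*where, given the past, $\zeta_j$ has mean zero and covariance $\preceq\nu F(w_j)I$. Put $t=1/(\gamma k)$ and $\eta=2\gamma\nu D_P(t)$. If $\gamma\|P\|\le1$ and $\eta\le1/2$, then $\bar w=k^{-1}\sum_{j<k}w_j$ satisfies*
$$\mathbb EF(\bar w)-F_*\le4B_{P,w_*-w_0}(t)+2\eta F_* .$$

*Proof.* Let $e=w_0-w_*$ and $\Delta_j=\mathbb EF(w_j)-F_*$. Unrolling the recursion gives
$$\Delta_j\le e^\top P(I-\gamma P)^{2j}e+\gamma^2\nu\sum_{i<j}\operatorname{tr}\big(P(I-\gamma P)^{2(j-1-i)}\big)(F_*+\Delta_i).$$
For $0\le x\le1/\gamma$,
$$\sum_{j<k}x(1-\gamma x)^{2j}\le\min(kx,1/\gamma)\le\frac2\gamma\,\frac x{x+t}.$$
Hence the average $\bar\Delta$ of $\Delta_0,\dots,\Delta_{k-1}$ obeys $\bar\Delta\le2B_{P,e}(t)+\eta(F_*+\bar\Delta)$. Rearrange and use the convexity of $F$. ∎

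### A.1 Proof of Theorem 1

Write $\delta=Y-X^\top\theta$ and $G=e^{-U}-e^U$. The increment in (3) is
$$\alpha\big[2\delta X^\top(U'-U)+(X^\top U)^2-(X^\top U')^2\big]G .$$
By symmetry and independence, its mean is $-\gamma Q(\theta-\theta^\star)$ with $\gamma=2\alpha\mu_h=1/(k\lambda)$.

The vectors $U,U',G$ have independent symmetric coordinates bounded by $3h$. By the inequalities of Hölder and Khintchine, the second moment of the increment along a unit vector is at most
$$C\alpha^2\,\mathbb E\big[h^4\delta^2\|X\|^2+h^6\|X\|^4\big].$$
Since $\mu_h\ge2h^2/3$ and $h^2\operatorname{tr}Q\le\sigma^2$, (4) bounds this by $C\gamma^2\operatorname{tr}(Q)(\sigma^2+\mathcal E(\theta))$.

We apply Lemma 1 with $F=\sigma^2+\mathcal E$ and $\nu=C\operatorname{tr}Q$. The assumption on $k$ gives $\eta\le1/2$. It also gives $\gamma\|Q\|\le1$, since either $\|Q\|\le\lambda$ or $D_Q(\lambda)\ge1/2$. ∎

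### A.2 Proof of Theorem 2

Fix $\tau\in[\lambda,1]$. The numbers $2^j\lambda\in[\lambda,1]$ are called levels. Put $\epsilon_t=t\,\mathsf B(\lambda)/\lambda$, so that $\mathsf B(t)\le\epsilon_t$ for $t\ge\lambda$.

**Step 1: reduction to dimension $m=\lceil Cp\rceil$.** Draw $\Omega\in\mathbb R^{d\times m}$ with independent $\mathcal N(0,1/m)$ entries. The second moment matrix $\widehat\Sigma$ of $m$ independent $\mathcal N(0,\Sigma)$ vectors satisfies [11]
$$\mathbb E\|\widehat\Sigma-\Sigma\|\le C\Big(\sqrt{\|\Sigma\|\operatorname{tr}\Sigma/m}+\operatorname{tr}\Sigma/m\Big).$$
Apply this to $\Sigma=Q(Q+\lambda)^{-1}$. With probability at least $19/20$, the matrix $\widehat Q=Q^{1/2}\Omega\Omega^\top Q^{1/2}$ satisfies
$$-\tfrac12(Q+\lambda)\preceq\widehat Q-Q\preceq\tfrac12(Q+\lambda).$$
We work on this event.

The matrix $Q'=\Omega^\top Q\Omega$ has the same nonzero eigenvalues as $\widehat Q$. Therefore $\|Q'\|\le2$ and, for $\lambda\le t\le1$,
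$$D_{Q'}(t)\le\tfrac32D_Q(t)+\frac{m\lambda}{2t}\le C\,\mathsf D(t).\tag{5}$$
Put $F_t(w)=\sigma^2+\mathcal E(\Omega w)+t\|w\|^2$. Since $\widehat Q+t\succeq\frac12(Q+t)$,
$$\min F_t-\sigma^2=t\,\theta^{\star\top}Q^{1/2}(\widehat Q+t)^{-1}Q^{1/2}\theta^\star\le2\epsilon_t .\tag{6}$$

Given a positive definite $H$, put $\widetilde X=H^{-1/2}\Omega^\top X$. Let $q'=q-1$ and let $Z\in\mathbb R^{m\times q'}$ be a fresh standard Gaussian matrix. Query $\Omega w$ and its shifts by the columns of $\Omega H^{-1/2}Z$. This reveals $Y-X^\top\Omega w$ and $Z^\top\widetilde X$. For a unit vector $u$ and fixed $x$,
$$\mathbb E(u^\top ZZ^\top x)^2=q'\|x\|^2+q'(q'+1)(u^\top x)^2.\tag{7}$$

**Step 2: preconditioners.** For the top level and all levels $t\ge\tau$, we construct $H_t$ with
$$\tfrac14(Q'+t)\preceq H_t\preceq4(Q'+t).\tag{8}$$
At the top level, $H_t=I$ works.

Suppose that (8) holds at a level $t\ge2\tau$, and take $H=H_t$. The second moment matrix $\widetilde Q$ of $\widetilde X$ satisfies $\|\widetilde Q\|\le4$ and, by (5), $\operatorname{tr}\widetilde Q\le C\mathsf D(t)$. By (7),
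$$T_u=\frac{(u^\top ZZ^\top\widetilde X)^2-\|Z^\top\widetilde X\|^2}{q'(q'+1)}$$
is an observable unbiased estimate of $u^\top\widetilde Qu$. A Gaussian polynomial of degree two has $L^4$ norm at most three times its $L^2$ norm. Hence
$$\mathbb ET_u^2\le C\,\mathbb E\big(\|\widetilde X\|^2/q'+(u^\top\widetilde X)^2\big)^2\le C\,\mathsf D(t)^2/q^2 .$$

Average $T_u$ within each of $\lceil Cm\rceil$ blocks of $\lceil C\mathsf D(t)^2/q^2\rceil$ samples, and take the median of the averages. Do this for all $u$ in a $1/4$-net of the unit sphere with at most $9^m$ points. By the inequalities of Chebyshev and Hoeffding, all medians are within $1/64$ of their targets with probability at least $1-e^{-10m}$.

Choose a symmetric matrix $J$ whose quadratic form fits all medians within $1/64$. Then $\|J-\widetilde Q\|\le1/16$. Since $H_t\preceq8(Q'+t/2)$, the matrix $H_{t/2}=H_t^{1/2}JH_t^{1/2}+t/2$ satisfies (8) at level $t/2$.

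Because $\ell\le p$, all levels succeed with probability at least $19/20$. The number of samples used is at most
$$C\frac p{q^2}\sum_{\text{levels }t\ge2\tau}\mathsf D(t)^2\le C\frac p{q^2}\int_\tau^1\mathsf D(t)^2\frac{dt}t .\tag{9}$$

**Step 3: regression.** Condition on the success of Steps 1 and 2. Go through all levels $t$ from the top down to $\lambda$, starting at $w=0$ and passing the output of each level to the next. Let $t^*$ be the smallest level $\ge t$ at which a preconditioner is available, and take $H=H_{t^*}$.

In the coordinates $x=H^{1/2}w$, the function $F_t$ has the form in Lemma 1, with
$$P=H^{-1/2}(Q'+t)H^{-1/2},\qquad \frac{t}{4t^*}I\preceq P\preceq4I .$$
An observable unbiased estimate of $P(x-x_*)$ is
$$-(Y-X^\top\Omega w)\,ZZ^\top\widetilde X/q'+tH^{-1}x .$$
By (4), (5) and (7), its covariance is $\preceq\nu F_t(w)I$ with $\nu=C\mathsf D(t^*)/q$.

Run the iteration of Lemma 1 with
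$$k_t=\Big\lceil C'\,\frac{p\,t^*\mathsf D(t^*)}{q\,t}\Big(1+\frac{\sigma^2}{\epsilon_t}\Big)\Big\rceil,\qquad\gamma=\frac{64t^*}{t\,k_t},$$
and output the average $w^{(t)}$. Since $D_P\le m$, a large $C'$ ensures $\gamma\le1/4$ and $\eta\le\frac14(1+\sigma^2/\epsilon_t)^{-1}$. Moreover,
$$B_{P,e}\big(1/(\gamma k_t)\big)\le\frac{\|e\|^2}{\gamma k_t}\le\frac{e^\top Pe}{16}.$$
Lemma 1 and (6) therefore give
$$\mathbb EF_t(w^{(t)})-\sigma^2\le3\epsilon_t+\tfrac14\big(\mathbb EF_t(w_{\rm start})-\sigma^2\big).$$

At the top level, $F_t(0)-\sigma^2\le2\mathsf B(1)\le4\epsilon_t$. Since $F_t\le F_{2t}$ and $\epsilon_{2t}=2\epsilon_t$, induction gives $\mathbb EF_t(w^{(t)})-\sigma^2\le6\epsilon_t$ at all levels. By Markov's inequality, $\widehat\theta=\Omega w^{(\lambda)}$ has excess risk at most $60\mathsf B(\lambda)$ with probability at least $9/10$.

It remains to sum the $k_t$. For $t\ge2\tau$ we have $t^*=t$ and
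$$k_t\le C\frac{p\,\mathsf D(t)^2}{q^2}+C\frac{p\,s\,\mathsf D(\tau)}{q}\,\frac\lambda t .$$
For $t<2\tau$ we have $t^*\mathsf D(t^*)\le2\tau\mathsf D(\tau)$, so $k_t\le Cps\tau\mathsf D(\tau)/(qt)$. Summing the geometric series, adding (9) and minimizing over $\tau$ proves the theorem. ∎

## B Proofs for the lower bound

### B.1 The construction

Fix $\tau\in[\lambda,1]$ and put
$$n=\lfloor p/2\rfloor,\quad r=\lfloor\mathsf D(\tau)/2\rfloor\le n,\quad\tau_0=\frac\tau{20},\quad\lambda_0=\frac\lambda{20},\quad\rho^2=\frac{\mathsf B(\lambda)}{10\lambda}.$$
Let $A\in\mathbb R^{r\times n}$ have independent $\mathcal N(0,1/n)$ entries. Independently, let $\beta$ be uniform on the sphere of radius $\rho$ in $\mathbb R^n$. With independent standard Gaussian vectors $z\in\mathbb R^r$ and $\xi\in\mathbb R^n$, set
$$X=\big(\sqrt{\tau_0}\,z,\ \sqrt{\tau_0}\,A^\top z+\sqrt{\lambda_0}\,\xi\big),\qquad\theta^\star=(-A\beta,\ \beta).$$
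Any further coordinates are zero. Then $Y=\sqrt{\lambda_0}\,\xi^\top\beta+\varepsilon$ has variance $\varsigma^2=\sigma^2+\lambda_0\rho^2$, and $\varsigma^2\ge s\lambda_0\rho^2$.

For $v=(v',v'')\in\mathbb R^r\times\mathbb R^n$,
$$v^\top Qv=\tau_0\|v'+Av''\|^2+\lambda_0\|v''\|^2.\tag{10}$$
Let $\widehat\beta$ be the second block of $\widehat\theta$. By (10),
$$\mathcal E(\widehat\theta)\le\mathsf B(\lambda)/800\quad\Longrightarrow\quad\|\widehat\beta-\beta\|\le\rho/2 .\tag{11}$$

The event $\|A\|\le3$ has probability at least $9/10$. On it, $Q$ is the sum of a matrix of rank $r$ and norm at most $\tau/2$, and a matrix of rank $n$ and norm $\lambda_0$. Thus $Q\preceq I$. The effective dimension is subadditive in $Q$, so the monotonicity assumptions give
$$D_Q(t)\le r\min(1,\tau/t)+n\min(1,\lambda/t)\le\mathsf D(t),$$
$$B_{Q,\theta^\star}(t)\le\min\big(\theta^{\star\top}Q\theta^\star,\ t\|\theta^\star\|^2\big)\le\rho^2\min(\lambda_0,10t)\le\mathsf B(t).$$
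Hence the model belongs to $\Theta$ on this event.

By fixing its randomness, we may take the learner to be deterministic. We also strengthen it. In round $j$ it picks $q$ orthonormal vectors in $\mathbb R^{r+n}$, forming a matrix with blocks $V_j'\in\mathbb R^{r\times q}$ and $V_j\in\mathbb R^{n\times q}$. It observes $Y_j$ together with the inner products of $X_j$ with these vectors,
$$O_j=\sqrt{\tau_0}\,U_j^\top z_j+\sqrt{\lambda_0}\,V_j^\top\xi_j,\qquad U_j=V_j'+AV_j .$$
Any $q$ residual queries can be answered from such data.

The covariance of $O_j$ is $\Gamma_j=\tau_0U_j^\top U_j+\lambda_0V_j^\top V_j\succ0$. Put
$$M_j=\frac{\lambda_0}{\varsigma}V_j\Gamma_j^{-1/2},\qquad\mathcal I_j=\sum_{i\le j}M_iM_i^\top,\qquad\text{so that}\quad\|M_j\|^2\le\frac1{s\rho^2}.\tag{12}$$
Given $A$, $\beta$ and the past, $(Y_j/\varsigma,\Gamma_j^{-1/2}O_j)$ has law $N_{\mathbf a_j}$, where
$$\mathbf a_j=M_j^\top\beta,\qquad N_{\mathbf a}=\mathcal N\Big(0,\begin{pmatrix}1&\mathbf a^\top\\ \mathbf a&I\end{pmatrix}\Big).$$
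Thus $\mathcal I_k$ measures how informative the queries are about $\beta$.

### B.2 Informative queries are slow to find

**Lemma 2.** *For every $w\ge0$,*
$$\mathbb E\log\det\Big(I+\frac{w\,\varsigma^2\tau_0}{2rn\lambda_0^2}\,\mathcal I_k\Big)\le\frac{k\,q\,(q+1+w)}{(r-q-1)^2}.$$

*Proof.* Condition on $\beta$, and let $\mathcal F_j$ be generated by the first $j$ observations. The law of $Y_j$ does not depend on $A$. Given $Y_j$, the vector $O_j$ is Gaussian with a mean that does not depend on $A$, and with covariance $\tau_0G_j^{-1}$, where
$$G_j^{-1}=U_j^\top U_j+\frac{\lambda_0}{\tau_0}V_j^\top\Big(I-\frac{\lambda_0}{\varsigma^2}\beta\beta^\top\Big)V_j\succeq U_j^\top U_j .$$
Note that $G_j\succeq\tau_0\Gamma_j^{-1}$.

Let $S_j\in\mathbb R^{r\times n}$ be the gradient in $A$ of the log-likelihood of the first $j$ observations. Because $\sigma>0$ and the queries are orthonormal, the likelihood, $G_j$ and $S_j$ are smooth in $A$ and bounded by polynomials in $\|A\|$ and the data. The prior is Gaussian, so the expectations below are finite and integration by parts is valid.

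*Growth of the information.* Differentiating the Gaussian density gives
$$S_j-S_{j-1}=U_jG_j^{1/2}(gg^\top-I)G_j^{1/2}V_j^\top,$$
where $g$ is standard Gaussian in $\mathbb R^q$ given $A$ and $\mathcal F_{j-1}$. This increment is conditionally centered. We also have $G_j^{1/2}U_j^\top U_jG_j^{1/2}\preceq I$ and $\mathbb E(gg^\top-I)^2=(q+1)I$. Consequently, the matrices
$$K_j=2rn\,I+\mathbb E\Big[S_j^\top S_j+w\sum_{i\le j}V_iG_iV_i^\top\,\Big|\,\mathcal F_j\Big]$$
satisfy
$$\mathbb E[K_j\mid\mathcal F_{j-1}]\preceq K_{j-1}+(q+1+w)\,\mathbb E[V_jG_jV_j^\top\mid\mathcal F_{j-1}].\tag{13}$$

*A Hardy inequality.* Fix $j$. Write $\mathbb E'$ for the expectation given $\mathcal F_{j-1}$, put $K=K_{j-1}$, and drop the index from $U_j,V_j,G_j$. We claim that, with $\Lambda=V^\top K^{-1}V$,
$$\mathbb E'\operatorname{tr}(G\Lambda)\le\frac q{(r-q-1)^2}.\tag{14}$$

The posterior density of $A$ has logarithmic gradient $\bar S=S_{j-1}-nA$. For fixed $x$, integration by parts gives $\mathbb E'\langle\bar Sx,Ax\rangle=-r\|x\|^2$. Hence
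$$\mathbb E'\|\bar Sx\|^2=\mathbb E'\|S_{j-1}x\|^2+2rn\|x\|^2-n^2\,\mathbb E'\|Ax\|^2\le x^\top Kx .\tag{15}$$

Consider the vector field $\Phi(A)=UGV^\top K^{-1}$. Its differentials are computed from $dU=dA\,V$ and $dG=-G(dU^\top U+U^\top dU)G$. This gives
$$\operatorname{div}\Phi=r\operatorname{tr}(G\Lambda)-\operatorname{tr}(GU^\top UG\Lambda)-\operatorname{tr}(UGU^\top)\operatorname{tr}(G\Lambda).$$
Since $GU^\top UG\preceq G$ and $\operatorname{tr}(UGU^\top)\le q$, we have $\operatorname{div}\Phi\ge(r-q-1)\operatorname{tr}(G\Lambda)$.

Let $\Pi$ be the projection onto the range of $K^{-1/2}V$. It is $\mathcal F_{j-1}$-measurable and has rank at most $q$, so (15) gives $\mathbb E'\|\bar SK^{-1/2}\Pi\|_F^2\le q$. Also, $\|UGV^\top K^{-1/2}\|_F^2\le\operatorname{tr}(G\Lambda)$. By integration by parts and the Cauchy–Schwarz inequality,
$$\mathbb E'\operatorname{div}\Phi=-\mathbb E'\big\langle\bar SK^{-1/2}\Pi,\ UGV^\top K^{-1/2}\big\rangle\le\sqrt{q\,\mathbb E'\operatorname{tr}(G\Lambda)} .$$
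Comparing the two bounds proves (14).

*Conclusion.* By concavity of $\log\det$, (13) and (14),
$$\mathbb E'\log\det K_j\le\log\det K_{j-1}+\frac{q(q+1+w)}{(r-q-1)^2}.$$
Sum over $j$, starting from $K_0=2rnI$. Finally,
$$\sum_{i\le k}V_iG_iV_i^\top\succeq\frac{\varsigma^2\tau_0}{\lambda_0^2}\,\mathcal I_k .$$
By the conditional Jensen inequality, the left side of the lemma is therefore at most $\mathbb E\log\det(K_k/(2rn))$. ∎

### B.3 The subspace of learned directions

Let $c_1$ be a small universal constant, fixed in Lemma 4, and put $\vartheta=c_1n/\rho^2$. We define increasing subspaces $W_j\subset\mathbb R^n$ with $W_0=\{0\}$, and write $\Pi_j=I-P_{W_j}$. To obtain $W_j$, add to $W_{j-1}$ all eigenvectors of $\Pi_{j-1}\mathcal I_j\Pi_{j-1}$ with eigenvalue larger than $\vartheta$.

Given $A$, the space $W_j$ is known before the $j$-th observation. By construction,
$$\|\Pi_j\mathcal I_j\Pi_j\|\le\vartheta,\qquad(\Pi_{j-1}-\Pi_j)\,\mathcal I_j\,\Pi_j=0 .\tag{16}$$
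Put $N=\dim W_k$.

**Lemma 3.** *For every sequence of queries:*

*(i) $\sum_{j\le k}\|M_j^\top\Pi_jx\|^2\le(c_1n+2\sqrt n)\|x\|^2/\rho^2$ for all $x\in\mathbb R^n$;*

*(ii) $N\vartheta\le\operatorname{tr}\mathcal I_k$, and $(\omega\vartheta)^N\le\det(I+\omega\mathcal I_k)$ for all $\omega>0$.*

*Proof.* (i) Put $x_j=\Pi_jx$ and $e_j=x_{j-1}-x_j$. By (16), $e_j^\top\mathcal I_{j-1}x_j=-e_j^\top M_jM_j^\top x_j$. Therefore
$$\|M_j^\top x_j\|^2=x_j^\top\mathcal I_jx_j-x_{j-1}^\top\mathcal I_{j-1}x_{j-1}+e_j^\top\mathcal I_{j-1}e_j-2e_j^\top M_jM_j^\top x_j .$$
Summing over $j$ and using (12) and (16) gives the bound
$$\vartheta\|x_k\|^2+\vartheta\sum_j\|e_j\|^2+2\rho^{-2}\|x\|\sum_j\|e_j\| .$$
The $e_j$ and $x_k$ are orthogonal with sum $x$, and at most $n$ of the $e_j$ are nonzero. This proves (i).

(ii) Let $w_1,\dots,w_N$ be the orthonormal eigenvectors in the order in which they were added, at times $j_1\le\dots\le j_N$. The trace bound follows from $w_i^\top\mathcal I_kw_i>\vartheta$.

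Let $\mathbf M_j=[M_1,\dots,M_j,0,\dots,0]\in\mathbb R^{n\times kq}$, and let $y_i$ be the unit vector in the direction of $\mathbf M_{j_i}^\top w_i$. For $l>i$ we have $w_l^\top\mathcal I_{j_i}w_i=0$. Hence the $y_i$ are orthonormal, and the matrix $(w_l^\top\mathbf M_ky_i)_{l,i}$ is triangular with diagonal entries larger than $\sqrt\vartheta$. Its determinant is at most the product of the $N$ largest singular values of $\mathbf M_k$. Since $\mathcal I_k=\mathbf M_k\mathbf M_k^\top$, the claim follows. ∎

**Lemma 4.** *If $c_1$ is small enough and $C_0$ is large enough, then*
$$\mathbb P\big(N\le c_1n,\ \|\widehat\beta-\beta\|\le\rho/2\big)\le1/10 .$$

*Proof.* Condition on $A$, and let $\mathcal G_j$ be generated by $\beta$ and the first $j$ observations. Let $T+1$ be the first round $j$ in which $\dim W_j>c_1n$ or $\|\mathbf a_j\|>1/2$. Put $T=k$ if there is no such round. Both conditions are $\mathcal G_{j-1}$-measurable, so $T$ is a stopping time. The event in the lemma is contained in
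$$\mathcal S=\{T=k,\ \|\widehat\beta-\beta\|\le\rho/2\}\cup\{T<k,\ \dim W_{T+1}\le c_1n\}\in\mathcal G_T .$$

Define a second experiment $\mathbb P_0$ with the same prior on $\beta$. In it, $\mathbf a_j$ is replaced by the projection $\widehat{\mathbf a}_j$ of $M_j^\top P_{W_j}\beta$ onto the ball of radius $1/2$.

For $\mathbf a,\mathbf a'$ in this ball, $N_{\mathbf a}$ and $N_{\mathbf a'}$ have covariance eigenvalues in $[1/2,3/2]$. Thus $\operatorname{KL}(N_{\mathbf a},N_{\mathbf a'})\le C\|\mathbf a-\mathbf a'\|^2$. For $j\le T$ we have $\|\mathbf a_j-\widehat{\mathbf a}_j\|\le\|M_j^\top\Pi_j\beta\|$. The chain rule and Lemma 3(i) give
$$\operatorname{KL}\big(\mathbb P|_{\mathcal G_T},\mathbb P_0|_{\mathcal G_T}\big)\le C(c_1n+2\sqrt n).\tag{17}$$

Under $\mathbb P_0$, the data depend on $\beta$ only through its coordinates along the successively chosen orthonormal vectors $w_1,w_2,\dots$. By rotation invariance, coordinates chosen adaptively in this way have the same joint law as fixed coordinates. This remains true if we stop at some point and append further directions determined by the data so far. If a subspace $W'$ obtained like this has dimension at most $2c_1n\le n/64$, concentration on the sphere gives
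$$\mathbb P_0\big(\|P_{W'}\beta\|\ge\rho/4\big)\le e^{-c_2n},\tag{18}$$
with a universal $c_2>0$.

Call round $j$ special if $\rho\|\Pi_jM_j\|\ge1/4$. Summing Lemma 3(i) over an orthonormal basis shows that there are at most $48n^2$ special rounds. On $\mathcal S$, we have $\|P_{W'}\beta\|\ge\rho/4$ for one of the following subspaces.

- If $T=k$, take $W'=W_k+\operatorname{span}(\widehat\beta)$.
- If $T<k$ and round $j=T+1$ is not special, then $1/2<\|\mathbf a_j\|\le\|P_{W_j}\beta\|/\rho+1/4$. Take for $W'$ the span of the first $\lfloor c_1n\rfloor$ vectors $w_i$, or of all of them if there are fewer.
- If $T<k$ and round $j=T+1$ is special, then $1/2<\|\mathbf a_j\|\le\|P_{W'}\beta\|/\rho$ for $W'=W_j+\operatorname{range}(M_j)$.

For large $C_0$ we have $q\le c_1n$, so each of these spaces has dimension at most $2c_1n$. Apply (18) to the first two and, for each $i\le48n^2$, to the space of the $i$-th special round. This gives $\mathbb P_0(\mathcal S)\le50n^2e^{-c_2n}$. Together with (17) and the data processing inequality,
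$$\mathbb P(\mathcal S)\le\frac{C(c_1n+2\sqrt n)+\log2}{c_2n-\log(50n^2)} .$$
This is at most $1/10$ if we first take $c_1$ small and then $C_0$, and hence $n$, large. ∎

### B.4 Proof of Theorem 3

It suffices to treat the two terms of $\Psi^-$ separately. In each case we show that $\mathbb P(N>c_1n)\le1/10$.

Suppose first that $k\le cp^2s/q$, and take any $\tau$. By (12) and Lemma 3(ii), $N\le kq/(c_1sn)$. This is at most $c_1n$ for small $c$.

Next let $\chi=\chi(\tau)$ and suppose that $k\le c\,p\,\mathsf D(\tau)^2\log(1+\chi)/q^2$. Choose
$$w=\frac q{c_1}\max(1,e/\chi),\qquad\omega=\frac{w\,\varsigma^2\tau_0}{2rn\lambda_0^2}.$$
Since $\varsigma^2\ge s\lambda_0\rho^2$ and $2r\le\mathsf D(\tau)$,
$$\omega\vartheta\ge\frac{c_1w\,s\,\tau}{\lambda\mathsf D(\tau)}=\max(\chi,e).$$
For large $C_0$ we have $r-q-1\ge\mathsf D(\tau)/4$. Lemmas 2 and 3(ii) yield
$$\mathbb EN\le\frac{Ckq^2\max(1,e/\chi)}{\mathsf D(\tau)^2\log\max(\chi,e)}\le\frac{Ckq^2}{\mathsf D(\tau)^2\log(1+\chi)} .$$
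For small $c$ this is at most $c_1n/10$, and Markov's inequality applies.

In both cases, Lemma 4 gives $\mathbb P(\|\widehat\beta-\beta\|\le\rho/2)\le1/5$ under the prior. The event $\|A\|\le3$ has probability at least $9/10$. Hence some model in $\Theta$ has $\mathbb P(\|\widehat\beta-\beta\|\le\rho/2)\le2/9$. The theorem follows from (11). ∎

## C Proofs of the corollaries

The second term in $\Psi^+$ equals $pq^{-2}\mathsf D(\tau)^2\chi(\tau)$. Moreover, $\chi$ is continuous and $\chi(t)/t$ is non-decreasing.

*Proof of Corollary 1.* We show that $\Psi^+\le C\ell\,\Psi^-$. If $\chi(1)\le1$, take $\tau=1$ and use $\chi(1)\le2\log(1+\chi(1))$.

Otherwise, let $\tau$ be the smallest point of $[\lambda,1]$ with $\chi(\tau)\ge1$. Then either $\chi(\tau)=1$ or $\tau=\lambda$. In both cases the second term of $\Psi^+$ is at most $2\Psi^-$. For $t\ge\tau$ we have $\chi(t)\ge t/\tau$, and so
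$$\frac p{q^2}\int_\tau^1\mathsf D(t)^2\frac{dt}t\le\Psi^-\int_\tau^1\frac{dt}{t\log(1+t/\tau)}\le C\ell\,\Psi^- .\qquad∎$$

*Proof of Corollary 2.* Take $\mathsf D\equiv d$ and $\mathsf B(t)=R^2t$. The class in the corollary is contained in $\Theta$. It also contains the models of Section B.1 with $\|A\|\le3$, for which $\|\theta^\star\|^2\le10\rho^2=R^2$.

With $\tau$ as in the previous proof, $\log(1/\tau)\le\log(1+\chi(1))$. Hence
$$\Psi^+\asymp\Psi^-\asymp\frac{d^2s}q+\frac{d^3}{q^2}\log\Big(1+\frac{qs}{\lambda d}\Big).$$
Apply Theorem 2 with $\lambda=\epsilon/(60R^2)$ and Theorem 3 with $\lambda=800\epsilon/R^2$.

Under the last assumption of the corollary, (1) is of order $d^2R^2(1+\sigma^2/\epsilon)/\epsilon$. With a constant multiple of this sample size and $\lambda=\epsilon/(32R^2)$, Theorem 1 gives expected excess risk at most $\epsilon/4$. Markov's inequality completes the proof. ∎

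*Proof of Corollary 3.* Use the construction of Section B.1 with $\mathsf D\equiv d$, $\mathsf B(t)=R^2t$, $\tau=1$ and $\lambda=320/\kappa$. If $\|A\|\le3$, then (10) gives $Q\succeq(\lambda_0/16)I=\kappa^{-1}I$. Section B.4 bounds the probability of $\|\widehat\beta-\beta\|\le\rho/2$, and $\rho/2>R/7$. Finally, $\chi(1)\ge q\kappa/(320d)$. ∎

*Proof of Corollary 4.* For $\mathsf B(\lambda)\asymp\epsilon$ we have $p\asymp\epsilon^{-1/b}$ and $s\asymp p^b$. Write $x=\mathsf D(\tau)$. Then
$$\chi(\tau)\asymp\frac{p^{a+b}}{x^{a+1}},\qquad\int_\tau^1\mathsf D(t)^2\frac{dt}t\le Cx^2 .$$

If $b\ge1$, the choice $\tau=\lambda$ gives $\Psi^+\le Cp^{b+2}$. This matches the first term of $\Psi^-$.

If $b\le1$, choose $\tau$ with $x=p^{(a+b)/(a+1)}\le p$. Then $\chi(\tau)\asymp1$, and
$$\Psi^+\le Cpx^2\le C\Psi^-,\qquad px^2=p^{(3a+2b+1)/(a+1)}.$$
Theorems 2 and 3 give the result. ∎
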